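\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A characterization of the Donsker classes of sets\\[1mm] under functional dependence}
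\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the classes of sets for which a functional central limit theorem holds for all locally stationary processes whose indicators have a polynomially decaying functional dependence measure. For each $a>1$, decay of order $o(k^{-a})$ suffices if and only if the class is a Vapnik--Chervonenkis class and a combinatorial quantity, its fractional cutting number, is $O(\eps^{3-4a})$. No smoothness, density or moment condition is involved. All polynomial rates of uniform convergence are characterized in the same way. As a consequence, for every class of sets either some polynomial decay gives the functional central limit theorem, or no decay, however fast, guarantees any rate of uniform convergence. For distribution functions every $a>1$ is enough in every dimension. For half-spaces in five or more dimensions the critical exponent is finite but larger than one.
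\end{abstract}

\section{Introduction}

For independent observations it is known which classes of sets admit a uniform central limit theorem under every distribution. Subject to measurability, they are the Vapnik--Chervonenkis (VC) classes (cf.\ \cite{dudley}). The same classes work under sufficiently fast $\beta$-mixing \cite{arcones}, and they obey the uniform law of large numbers for every stationary ergodic sequence \cite{an10}. For other notions of weak dependence, the literature offers sufficient conditions, usually through brackets. We refer to \cite{andrews}, \cite{scholze} and \cite{dkmw} for $\alpha$-mixing and to \cite{ddt} for an approach by smooth brackets.

This paper is concerned with the functional dependence measure of Wu \cite{wu05}. Let $\zeta_i$, $i\in\Z$, be i.i.d.\ and consider observations
\begin{equation}
X_i=J_{i,n}(\zeta_i,\zeta_{i-1},\dots),\qquad i=1,\dots,n,\label{rep}
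\end{equation}
with values in a measurable space $S$, where the $J_{i,n}$ are measurable. We call the process \emph{stationary} if $J_{i,n}=J$. Let $X_i^{*(i-k)}$ be obtained from $X_i$ by replacing $\zeta_{i-k}$ with an independent copy.

Phandoidaen and Richter \cite{pr1} built an empirical process theory for locally stationary processes of this form, which was recently carried over to Banach spaces in \cite{hr}. Their maximal inequality needs the decay of
\[
\big\|\sup_f|f(X_i)-f(X_i^{*(i-k)})|\big\|_2,
\]
which they obtain from H\"older continuity of the functions $f$. For a class of indicators that separates points, this quantity equals $\IP(X_i\ne X_i^{*(i-k)})^{1/2}$ and does not decay even for an autoregression. The extension to nonsmooth functions in \cite{pr2} asks for H\"older continuity of one-step conditional moments instead.

We put the supremum outside the norm and impose no regularity at all. For a class $\sC$ of measurable subsets of $S$, let
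\begin{equation}
\delta_\sC(k):=\sup_{n}\ \sup_{i\le n}\ \sup_{C\in\sC}\big\|\Ii_C(X_i)-\Ii_C(X_i^{*(i-k)})\big\|_2 .\label{delta}
\end{equation}
Summability of $\delta_\sC$ is the usual condition for the central limit theorem for each single set. The question is for which classes a decay condition on $\delta_\sC$ yields weak convergence of the whole sequential empirical process
\[
\G_n(t,C):=\frac1{\sqrt n}\sum_{i\le nt}\big\{\Ii_C(X_i)-\IP(X_i\in C)\big\},\qquad t\in[0,1],\ C\in\sC .
\]
The answer depends on how many members of $\sC$ are needed to cut a finite set into cells that are rarely split by any member of $\sC$. We prove
\begin{itemize}
\item a necessary and sufficient condition on $\sC$ for the functional central limit theorem, for each decay exponent $a>1$ and without logarithmic gap,
\item the corresponding characterization of all polynomial rates of uniform convergence, together with a maximal inequality that needs no stationarity, and
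\item a dichotomy between the classes for which polynomial decay suffices and those for which no decay gives any rate.
\end{itemize}

Section \ref{sec_main} states these results and relates them to earlier work. Section \ref{sec_ls} defines local stationarity and identifies the limit. Section \ref{sec_max} contains the maximal inequality and the matching lower bounds. Examples follow in Section \ref{sec_ex} and open questions in Section \ref{sec_con}. The longer proofs are collected in the Appendix.

Throughout, $\sC$ is nonempty and pointwise measurable: each of its indicators is the pointwise limit of a sequence from a fixed countable subclass. We write $[n]=\{1,\dots,n\}$ and
\[
\chi_C(x,y):=|\Ii_C(x)-\Ii_C(y)|,
\]
and say that $C$ \emph{separates} $x$ and $y$ if $\chi_C(x,y)=1$. For a stationary process with marginal law $P$ and empirical measure $\IP_n$, put $\|\IP_n-P\|_\sC=\sup_{C\in\sC}|\IP_n(C)-P(C)|$. The constant $c$ may change from line to line.

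We use the following standard facts (cf.\ \cite[Section 2.6]{vw} and \cite[Chapter 10]{matbook}). The VC property is preserved by duality, by preimages and by Boolean combinations of a fixed number of sets. For a VC class and any probability measure $Q$, with constants depending only on the VC dimension:
\begin{itemize}
\item[(V1)] the $L^2(Q)$-covering numbers are at most $(c/u)^c$ for $0<u\le1$;
\item[(V2)] the empirical measure of some $r=r(u)$ points of $\mathrm{supp}\,Q$ is within $u$ of $Q$ on all members;
\item[(V3)] some set of at most $cu^{-1}\log(2/u)$ points meets all members of measure at least $u$.
\end{itemize}
Facts (V2) and (V3) are needed only for finitely supported $Q$.

\section{A characterization of the functional central limit theorem}
\label{sec_main}

Let $A\subset S$ be finite. A finite family $\sG\subset\sC$ partitions $A$ into \emph{cells}, two points lying in the same cell if no member of $\sG$ separates them. A set $C$ \emph{splits} a cell if it separates two of its points.

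More generally, for a finitely supported measure $\mu$ on $\sC$ with total mass $|\mu|$, define for $x,y\in A$
\[
d_\mu(x,y):=\int\chi_G(x,y)\,d\mu(G),\qquad b_{\mu,C}(x):=\max_{y\in A}\{\chi_C(x,y)-d_\mu(x,y)\}\in[0,1].
\]
Then $d_\mu$ is a semimetric and
\begin{equation}
\chi_C(x,y)\le b_{\mu,C}(x)+d_\mu(x,y).\label{basic}
\end{equation}
If $\mu$ is the counting measure on $\sG$, then $b_{\mu,C}$ is the indicator of the union of the cells split by $C$.

\begin{defi}[Cutting numbers]
Let $P$ be a probability measure on a finite set $A\subset S$ and let $\eps>0$.
\begin{enumerate}
\item[(i)] A finite family $\sG\subset\sC$ is an \emph{$\eps$-cutting} for $(A,P)$ if, for every $C\in\sC$, the cells split by $C$ have total mass at most $\eps$.
\item[(ii)] A measure $\mu$ as above is a \emph{fractional $\eps$-cutting} for $(A,P)$ if $\int b_{\mu,C}\,dP\le\eps$ for every $C\in\sC$.
\end{enumerate}
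The \emph{cutting number} $K(\eps)$ is the supremum over all $(A,P)$ of the least size of an $\eps$-cutting. The \emph{fractional cutting number} $\kappa(\eps)$ is the supremum over all $(A,P)$ of the least total mass of a fractional $\eps$-cutting.
\end{defi}

Like the VC dimension, both numbers depend only on the traces of $\sC$ on finite sets. Clearly $\kappa\le K$. For VC classes the converse holds up to a logarithm and a factor $2$ in $\eps$ (Lemma \ref{lem_cut}). Local stationarity is defined in Assumption \ref{ass_ls} and includes stationarity.

\begin{thm}\label{thm_main}
Let $a>1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\sC$ is a VC class and $\kappa(\eps)=O(\eps^{3-4a})$ as $\eps\to0$.
\item[(ii)] For every locally stationary process with $\delta_\sC(k)=o(k^{-a})$, $\G_n$ converges weakly in $\ell^\infty([0,1]\times\sC)$ to a tight centered Gaussian process with covariance \eqref{cov}.
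\item[(iii)] For every stationary process with $\delta_\sC(k)=o(k^{-a})$, $\|\IP_n-P\|_\sC=O_p(n^{-1/2})$.
\end{enumerate}
\end{thm}

Slower rates are governed by the same quantity.

\begin{thm}\label{thm_rate}
Let $a>1$ and $0<\varrho\le\frac12$. Then $\|\IP_n-P\|_\sC=O_p(n^{-\varrho})$ holds for every stationary process with $\delta_\sC(k)=o(k^{-a})$ if and only if $\sC$ is a VC class and
\[
\kappa(\eps)=O\big(\eps^{1-(2a-1)/\varrho}\big).
\]
\end{thm}

Whether any decay condition can work is decided at the single level $\eps=\frac12$.

\begin{thm}[Dichotomy]\label{thm_dich}
\begin{enumerate}
\item[(i)] If $K(\frac12)<\infty$, then
\[
s(\sC):=\limsup_{\eps\to0}\frac{\log(1+K(\eps))}{\log(1/\eps)}<\infty .
\]
Put $a(\sC):=\max\{1,(3+s(\sC))/4\}$. The statements of Theorem \ref{thm_main} hold for $a>a(\sC)$ and fail for $1<a<a(\sC)$.
\item[(ii)] If $K(\frac12)=\infty$, then for all positive sequences $\Delta(k)$ and $r_n\to0$ there is a stationary process such that $\delta_\sC(k)\le\Delta(k)$ for all $k\ge1$ and $\|\IP_n-P\|_\sC$ is not $O_p(r_n)$.
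\end{enumerate}
\end{thm}

\subsection{Size of the cutting numbers and origin of the exponent}

Table \ref{tab} lists the classes treated in Section \ref{sec_ex}. All of them are VC classes, so they behave alike under independence and under fast $\beta$-mixing.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
class & cutting numbers & critical exponent\\ \hline\hline
orthants in $\R^d$ & $K(\eps)=O(\eps^{-1})$ & $a(\sC)=1$\\ \hline
half-spaces in $\R^d$, $d\ge5$ & $\frac32\le s(\sC)\le d$ & $\frac98\le a(\sC)\le\frac{d+3}4$\\ \hline
semialgebraic sets of bounded complexity & $K(\frac12)<\infty$ & finite\\ \hline
lines of the finite projective planes & $K(\frac12)=\infty$ & none
\end{tabular}
\caption{Cutting numbers and critical exponents.}\label{tab}
\end{table}

The exponent $4a-3$ has the following explanation, made rigorous in Section \ref{sec_lowproof}. By duality, one can move mass $\eps$ across the boundary of a \emph{random} member of $\sC$ so that each \emph{fixed} member notices the move with probability about $\eps/\kappa(\eps)$. Suppose that the random member is renewed about every $n$ steps. Then the empirical measure is off by $\eps$, while $\delta_\sC(n)^2\approx\eps/(n\kappa(\eps))$. At $\eps=n^{-1/2}$ this equals $n^{-2a}$ exactly when $\kappa(\eps)=\eps^{3-4a}$. The main work is to show that no process does worse.

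\subsection{Comparison with earlier results}

The closest probabilistic result we know is due to Hagemann \cite{hagemann}, who also places the supremum outside the norm. He treats stationary processes with geometric decay, and he requires both a bracketing integral and geometric decay for the functions that bound the brackets. For sets, Theorem \ref{thm_dich} says that these two further hypotheses can be dropped exactly when $K(\frac12)<\infty$, and that polynomial decay then suffices. We are not aware of an earlier necessary and sufficient condition on the class in this setting.

The results of \cite{wu08}, \cite{dedecker}, \cite{pr1} and \cite{pr2} use other dependence coefficients or regularity of the model. When such regularity is available, they may give better exponents in terms of the dependence measure of $X_i$ itself, and \cite{pr1,pr2} cover classes of much larger entropy. Our necessity statements concern \eqref{delta} and the worst case over marginal laws.

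On the combinatorial side, Adams and Nobel \cite{an12} proved that for a VC class and a fixed measure there are finite partitions with respect to which all members have small boundary. Van Handel \cite{vh}, building on \cite{ahw}, showed that no bound uniform in the measure is possible. Finiteness of $K$ asks for such a uniform bound, with partitions generated by $\sC$ itself. Properties of this kind are familiar from geometric range searching \cite{mat92} and from distal structures in model theory \cite{simon,cs}.

\section{Local stationarity and the limit process}
\label{sec_ls}

We measure local stationarity through $\sC$ as well.

\begin{assum}[Local stationarity]\label{ass_ls}
There are stationary processes $\tilde X_i(u)=J_u(\zeta_i,\zeta_{i-1},\dots)$, $u\in[0,1]$, and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that for all $n$, $i\le n$ and $u$,
\[
\sup_{C\in\sC}\E\chi_C\big(X_i,\tilde X_i(u)\big)\le\omega\big(|\tfrac in-u|+\tfrac1n\big).
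\]
\end{assum}

With $\Gamma_j(u):=\Cov(\Ii_C(\tilde X_0(u)),\Ii_{C'}(\tilde X_j(u)))$, the limit $\G$ in Theorem \ref{thm_main} has covariance
\begin{equation}
\Cov\big(\G(t,C),\G(t',C')\big)=\int_0^{t\wedge t'}\sum_{j\in\Z}\Gamma_j(u)\,du.\label{cov}
\end{equation}

For each $i$, let $\zeta^{(i)}$ be an independent copy of the whole sequence $\zeta$. For $m\ge1$ put
\[
X_i^{[m]}:=J_{i,n}\big(\zeta_i,\dots,\zeta_{i-m+1},\zeta^{(i)}_{i-m},\zeta^{(i)}_{i-m-1},\dots\big),
\]
and let $\G_n^{[m]}$ be the sequential empirical process of these variables. They are $(m-1)$-dependent, and $X_i^{[m]}$ has the law of $X_i$. The Efron--Stein inequality, applied conditionally on $\zeta_i,\dots,\zeta_{i-m+1}$, gives
\begin{equation}
\E\chi_C(X_i,X_i^{[m]})\le\Theta(m):=\sum_{k\ge m}\delta_\sC(k)^2.\label{theta}
\end{equation}

\begin{lem}\label{lem_mdep}
Let $\sC$ be a VC class, let Assumption \ref{ass_ls} hold and let $\Theta(m)=O(m^{-\beta})$ with $\beta>1$. For each $m$, $\G_n^{[m]}$ converges weakly in $\ell^\infty([0,1]\times\sC)$ to a tight centered Gaussian process. As $m\to\infty$, its covariance converges to \eqref{cov}.
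\end{lem}

\begin{proof}
Let $n\to\infty$ and $i/n\to u$ in Assumption \ref{ass_ls}. This shows that $\tilde X(u)$ satisfies \eqref{theta} and that $u\mapsto\Ii_C(\tilde X_0(u))$ is continuous in $L^1$, uniformly in $C$. Moreover, $X^{[m]}$ satisfies Assumption \ref{ass_ls} with the processes $\tilde X^{[m]}(u)$. Denote their covariances by $\Gamma_j^{[m]}(u)$.

By Riemann approximation, the covariances of $\G_n^{[m]}$ converge to $\int_0^{t\wedge t'}\sum_{|j|<m}\Gamma_j^{[m]}(u)\,du$. The central limit theorem for bounded $m$-dependent arrays gives convergence of the finite-dimensional distributions. For $j\ge1$, $\tilde X_j^{[j]}(u)$ is independent of $\tilde X_0(u)$, so $|\Gamma_{\pm j}|\le\Theta(j)$. Also $|\Gamma_j-\Gamma_j^{[m]}|\le2\Theta(m)$. The limiting covariance therefore differs from \eqref{cov} by at most $4m\Theta(m)+2\sum_{j\ge m}\Theta(j)$, which tends to $0$.

For tightness, split $\G_n^{[m]}$ according to the residue of $i$ modulo $m$. Each part is a sum of independent processes bounded by $n^{-1/2}$, with polynomial random covering numbers by (V1). The averages $n^{-1}\sum_i\IP(X_i\in C\triangle C')$ converge uniformly to $\pi(C,C'):=\int_0^1\IP(\tilde X_0(u)\in C\triangle C')\,du$, so $\pi$ is totally bounded by (V1). By \cite[Theorem 2.11.1]{vw}, each part is asymptotically equicontinuous for $|t-t'|+\pi(C,C')$.
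\end{proof}

\section{Maximal inequalities and lower bounds under functional dependence}
\label{sec_max}

Fix $a>1$ and $0<\varrho\le\frac12$, and put
\begin{equation}
\beta:=2a-1>1,\qquad s:=\beta/\varrho-1>\beta .\label{par}
\end{equation}

\subsection{A maximal inequality}

The next result holds for arbitrary processes \eqref{rep}. It therefore applies to any window of observations, as needed for localized estimators.

\begin{thm}\label{thm_max}
Let $\sC$ be a VC class with $\kappa(\eps)=O(\eps^{-s})$. Put $\lambda(x):=\sup_{m\ge x}m^\beta\Theta(m)$ and suppose that $\lambda(1)\le L<\infty$. There are $c,\eta>0$, depending only on $\sC,a,\varrho,L$, such that for all $n$ and all powers of two $1\le m\le\sqrt n$,
\[
\E\sup_{t,C}\big|\G_n-\G_n^{[m]}\big|\le c\,m^{1-a}\sqrt{\log(2m)}+c\,n^{\frac12-\varrho}\Big(\lambda(\sqrt n)^{\frac1{1+s}}+n^{-\eta}\Big).
\]
In particular, $\E\sup_{t,C}|\G_n|\le c\,n^{1/2-\varrho}$.
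\end{thm}

The proof starts from the dyadic decomposition into finitely dependent parts used in \cite{lxw} and \cite{pr1}. The difficulty is that the set attaining the supremum depends on the data, and that the functions $b_{\mu,C}$ need not form a small class. Lemma \ref{lem_comp} replaces that set by one that is determined by a bounded number of values of the finitely dependent approximation. A recursion over block lengths then gives the bound up to logarithms, and a second cutting removes them.

\subsection{Lower bounds}

\begin{thm}\label{thm_low}
\begin{enumerate}
\item[(i)] If $\kappa(\eps)$ is not $O(\eps^{-s})$, there is a stationary process with $\delta_\sC(k)=o(k^{-a})$ for which $\|\IP_n-P\|_\sC$ is not $O_p(n^{-\varrho})$.
\item[(ii)] If $\kappa(\frac14)=\infty$ or $\sC$ is not a VC class, the conclusion of Theorem \ref{thm_dich}(ii) holds.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm_main}, \ref{thm_rate} and \ref{thm_dich}]
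If $\delta_\sC(k)=o(k^{-a})$, then $\lambda(1)<\infty$ and $\lambda(x)\to0$. Theorem \ref{thm_rate} thus follows from Theorems \ref{thm_max} and \ref{thm_low}.

The case $\varrho=\frac12$ is the equivalence of (i) and (iii) in Theorem \ref{thm_main}, and (ii) clearly implies (iii). Under (i), Theorem \ref{thm_max} gives $\limsup_n\E\sup_{t,C}|\G_n-\G_n^{[m]}|\to0$ as $m\to\infty$ along powers of two. Together with Lemma \ref{lem_mdep}, this yields asymptotic tightness of $\G_n$ and convergence of its finite-dimensional distributions. Hence (ii) holds.

Part (i) of Theorem \ref{thm_dich} follows from Theorem \ref{thm_main} and Lemma \ref{lem_cut}. If $K(\frac12)=\infty$, Lemma \ref{lem_cut}(ii) shows that Theorem \ref{thm_low}(ii) applies.
\end{proof}

\begin{rem}
The upper bounds use $\delta_\sC$ only through the left side of \eqref{theta}. Theorems \ref{thm_main} and \ref{thm_rate} therefore remain true if $\delta_\sC(k)=o(k^{-a})$ is replaced by the weaker near-epoch condition $\sup_{n,i,C}\E\chi_C(X_i,X_i^{[m]})=o(m^{1-2a})$. The bounds also extend to functions $0\le f\le1$ with all level sets $\{f>y\}$ in $\sC$, since $f=\int_0^1\Ii_{\{f>y\}}\,dy$.
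\end{rem}

\section{Applications}
\label{sec_ex}

\begin{ex}[Distribution functions]
Let $\sC$ consist of the orthants $(-\infty,x]\subset\R^d$. On a finite set $A$, each half-space $\{x_j\le y\}$ is the trace of an orthant. For each coordinate, choose $O(d/\eps)$ thresholds such that every resulting slab of $A$ has mass at most $\eps/d$ or is constant in that coordinate. The cells split by an orthant lie in at most $d$ nonconstant slabs. Hence $K(\eps)=O(1/\eps)$.

Consequently the sequential empirical distribution function of a locally stationary process satisfies the functional central limit theorem whenever $\delta_\sC(k)=O(k^{-a})$ for some $a>1$. The dimension and the marginal laws are arbitrary.

The coefficient $\delta_\sC$ can be small without any continuity. Suppose that $X_i=F_{i,n}(X_{i-1},\zeta_i)$ for all $i\le n$, with $F_{i,n}$ nondecreasing in its first argument. Assume the splitting condition of \cite{df}: for some points $z_{i,n}$, each of the events $\{F_{i,n}(\cdot,\zeta_i)\le z_{i,n}\}$ and $\{F_{i,n}(\cdot,\zeta_i)\ge z_{i,n}\}$ has probability at least $p>0$. The preimage of a lower set under $F_{i,n}(\cdot,\zeta_i)$ is a lower set, and it is empty or the whole space with probability at least $p$. Pulling an orthant back $k$ times gives $\delta_\sC(k)^2\le(1-p)^k$.
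\end{ex}

The next class underlies Tukey depth and linear classification.

\begin{lem}[Half-spaces]\label{lem_half}
For the closed half-spaces in $\R^d$, $d\ge2$, we have $K(\eps)=O(\eps^{-d})$. If $d\ge5$, then $\liminf_{\eps\to0}\eps^{3/2}\kappa(\eps)>0$.
\end{lem}

The proof is in Section \ref{sec_halfproof}. The half-space process is thus Donsker whenever $\delta_\sC(k)=o(k^{-(d+3)/4})$. On the other hand, for $d\ge5$ and each $1<a<\frac98$ there is a stationary process with $\delta_\sC(k)=o(k^{-a})$ whose half-space process is not even bounded in probability. Summability of $\delta_\sC$ is therefore not sufficient.

\begin{rem}
Polynomial inequalities of bounded degree are half-spaces in a larger space. An $(\eps/l)$-cutting for them is an $\eps$-cutting for Boolean combinations of $l$ of them. Hence $K(\frac12)<\infty$ for the semialgebraic sets of bounded complexity.

The coefficient \eqref{delta} is related to $\delta^X_\nu(k)=\sup_{n,i,j}\|X_{ij}-X_{ij}^{*(i-k)}\|_\nu$, $\nu\ge1$, which is used in \cite{pr1}. For half-spaces and every $h>0$, Markov's inequality gives
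\[
\delta_\sC(k)^2\le\sup_{n,i,y,\,|w|_1=1}\IP\big(|\langle w,X_i\rangle-y|\le h\big)+\big(\delta_\nu^X(k)/h\big)^\nu .
\]
Only marginal laws enter, so the innovations may be discrete.
\end{rem}

\begin{ex}[A VC class for which no decay suffices]
As in \cite{ahw} and \cite{vh}, consider the lines in the disjoint union of the projective planes of prime order. This class has VC dimension $2$. We show that every class containing it has $K(\frac12)=\infty$.

Suppose that $K(\frac12)=k<\infty$. Take the plane $A$ of large order $p$ with the uniform law. A line has mass less than $2/p$, so each line misses a union of cells of mass at least $\frac13$. There are at most $2^{2^k}$ such unions $U$. For a uniformly random line $\ell$, the count $|U\cap\ell|$ has mean at least $p/3$. Its variance is at most its mean, since the incidences of distinct points are negatively correlated. So at most a fraction $3/p$ of the lines miss $U$, a contradiction for large $p$.
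\end{ex}

\section{Conclusion}
\label{sec_con}

For classes of sets, cutting numbers determine when bounds on the functional dependence of the individual indicators give a uniform limit theorem, and which polynomial decay is needed. The condition is the same for stationary and for locally stationary processes.

Three questions remain open. We do not know whether $\sum_k\delta_\sC(k)<\infty$ suffices for VC classes with $\kappa(\eps)=O(1/\eps)$. The exact value of $s(\sC)$ for half-spaces is not determined here and is a problem of discrete geometry. Finally, real-valued classes are covered only through their level sets, because the proof of Lemma \ref{lem_comp} uses that $\chi_C$ takes the values $0$ and $1$.

\section{Appendix}

\subsection{Two combinatorial lemmas}

\begin{lem}\label{lem_cut}
\begin{enumerate}
\item[(i)] If $k_0:=K(\frac12)<\infty$, then $\sC$ is a VC class and $K(\eps)=O(\eps^{-k_0})$.
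\item[(ii)] If $\sC$ is a VC class, then $K(\eps)\le c\,(2+\kappa(\eps/2))\log(2+\kappa(\eps/2))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A$ be shattered and $P$ uniform. Some $C$ splits all cells with more than one point. In a $\frac12$-cutting, at least half of the points thus form cells on their own, so $|A|\le2^{k_0+1}$.

For general $(A,P)$, take a $\frac12$-cutting. For each of its at most $2^{k_0}$ cells of positive mass, add an $\eps$-cutting for the conditional law. The result is an $(\eps/2)$-cutting. Hence $K(\eps/2)\le k_0+2^{k_0}K(\eps)$, and the claim follows by iteration.

(ii) Let $\mu$ be a fractional $(\eps/2)$-cutting of least mass. The sets $\{G\in\sC:\chi_G(x,y)=1\}$, $x,y\in S$, form a VC class on $\sC$. By (V3), some family $\sG$ of at most $c(2+|\mu|)\log(2+|\mu|)$ sets separates all pairs with $d_\mu\ge\frac12$. If $C$ splits the cell of $x$, then $b_{\mu,C}(x)>\frac12$. By Markov's inequality, $\sG$ is an $\eps$-cutting.
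\end{proof}

In the next lemma, the replacement sets depend on the points $x_i$ and not on the points $y_i$.

\begin{lem}[Compression]\label{lem_comp}
Let $k_0:=1\vee K(\frac12)<\infty$. There is an integer $r$, depending only on $\sC$, with the following property. For each finite $A\subset S$ there are maps $G_1,\dots,G_{k_0}:A^r\to\sC$ such that, for every nonempty finite family of pairs $(x_i,y_i)_{i\in I}$ in $A^2$,
\[
\sup_{C\in\sC}\sum_{i\in I}\chi_C(x_i,y_i)\le4k_0\max_{l\le k_0}\ \max_{i_1,\dots,i_r\in I}\ \sum_{i\in I}\chi_{G_l(x_{i_1},\dots,x_{i_r})}(x_i,y_i).
\]
\end{lem}

\begin{proof}
The functions $\chi_G$ are the indicators of a VC class on $S^2$. Take $r$ from (V2) for this class with $u=1/(4k_0)$. For $w\in A^r$, let $G_1(w),\dots,G_{k_0}(w)$ be a $\frac12$-cutting for $A$ and the empirical measure of $w$.

Fix $C$ such that $I_C:=\{i\in I:\chi_C(x_i,y_i)=1\}$ is nonempty. Choose $i_1,\dots,i_r\in I_C$ by (V2) for the empirical measure of the pairs indexed by $I_C$, and put $w=(x_{i_1},\dots,x_{i_r})$. At least $r/2$ of the points $x_{i_h}$ lie in cells that $C$ does not split. Since $C$ separates $x_{i_h}$ from $y_{i_h}$, each of these points lies in a different cell than its partner. Some $G_l(w)$ therefore separates a fraction at least $1/(2k_0)$ of the $r$ pairs. It then separates a fraction at least $1/(4k_0)$ of the pairs indexed by $I_C$.
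\end{proof}

\subsection{Proof of Theorem \ref{thm_max}}

By appending constant observations, we may assume that $n\ge4$ is a power of two. Since $\kappa$ is nonincreasing and vanishes on $[1,\infty)$, we have $\kappa(\eps)\le c\eps^{-s}$ for all $\eps>0$. By Lemma \ref{lem_cut}(ii), $K(\frac12)<\infty$.

Let $\sD=\{1,2,4,\dots,2n\}$. Put $Y_i^m=X_i^{[m]}$ for $m\in\sD$, $m\le n$, and $Y_i^{2n}=X_i$. Let $\xi_j=(\zeta_j,\zeta^{(j)})$ for $1-n<j\le n$, let $\xi_{1-n}=(\zeta_j)_{j\le1-n}$, and let all other $\xi_j$ be constant. The $\xi_j$ are independent, and by \eqref{theta}:
\begin{itemize}
\item[(P1)] $Y_i^m$ is a function of $(\xi_j)_{i-m<j\le i}$;
\item[(P2)] $\E\chi_C(Y_i^m,Y_i^{m'})\le\lambda_mm^{-\beta}$ for all $i$, $C$ and $m\le m'$, where $\lambda_m=2\lambda(m)$ is nonincreasing.
\end{itemize}
Let $\sB_m$ be the partition of $[n]$ into consecutive blocks of length $m$, with $\sB_{2n}=\{[n]\}$. Define
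\[
N_m:=\max_{m',m''\in\sD,\ m',m''\ge m}\ \max_{B\in\sB_m}\ \sup_{C\in\sC}\sum_{i\in B}\chi_C(Y_i^{m'},Y_i^{m''})\le m
\]
and
\[
\phi(m):=n^{\frac1{1+s}}m^\sigma,\qquad\sigma:=\frac{s-\beta}{1+s}>0 .
\]
Note that $\phi\ge1$ and $\phi(n)=n^{1-\varrho}$. Fix $\gamma\in(0,\frac12]$ with
\begin{equation}
\gamma\{\beta+s(s+\beta+1)\}\le\beta-1,\label{gamma}
\end{equation}
and let $q_n$ be the least power of two with $q_n\ge n^{1-\gamma}$.

\begin{prop}\label{prop}
Under (P1) and (P2), with $c,\eta>0$ depending only on $\sC,a,\varrho$ and an upper bound for $\lambda_1$,
\begin{align}
\E N_m&\le c(\log n)^c\phi(m),\qquad m\in\sD,\ m\le n,\label{block}\\
\E\sup_{C\in\sC}\sum_{i=1}^n\chi_C(Y_i^{q_n},Y_i^{2n})&\le c\,n^{1-\varrho}\big(\lambda_{q_n}^{1/(1+s)}+n^{-\eta}\big).\label{top}
\end{align}
\end{prop}

\subsubsection*{Reduction to a finite space}

It is enough to prove the proposition when each $\xi_j$ takes finitely many values. To see this, draw $M$ independent copies of each nonconstant $\xi_j$, and let $\hat\E$ be the expectation under the product of the resulting empirical laws. For bounded $f$, $\hat\E f$ is an unbiased estimator of $\E f$. Averaging over cyclic shifts of the samples, as in \cite{hoeffding}, represents $\hat\E f$ as an average of means of $M$ i.i.d.\ copies of $f(\xi)$.

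Jensen's inequality and the uniform law of large numbers for VC classes now show that $\hat\E\chi_C(Y_i^m,Y_i^{m'})$ converges in probability to its mean, uniformly in $C$, as $M\to\infty$. For each $h\in(0,1)$, (P2) thus holds under $\hat\E$ with $\lambda_m+h$ in place of $\lambda_m$, with probability tending to one. The variables in \eqref{block} and \eqref{top} are bounded by $n$. Apply the finite case under $\hat\E$, take expectations, and let $M\to\infty$ and then $h\to0$.

For the proof of the proposition, all $Y_i^m$ therefore take values in a finite set $A$. All cuttings refer to $A$ and have least mass.

\subsubsection*{A concentration bound}

With the maps of Lemma \ref{lem_comp}, define the random family
\[
\hat\sC_q:=\{G_l(Y^q_{i_1},\dots,Y^q_{i_r}):l\le k_0,\ i_1,\dots,i_r\in[n]\}.
\]
We condition on the few variables that determine a member of $\hat\sC_q$, as is done for sample compression schemes \cite{lw}.

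\begin{lem}\label{lem_conc}
Let $q\le m$ belong to $\sD$ and let $2\le\Lambda\le n$. For $C\in\sC$, let $W_i(C)\in[0,1]$ be a function of $(\xi_j)_{i-m<j\le i}$, and suppose that $\sum_{i\le n}\E W_i(C)\le v$ for all $C$. With probability at least $1-n^{-3}$, simultaneously for all $G\in\hat\sC_q$ and all $M\ge1$,
\[
\sum_{B\in\sB_m}\Big(M\wedge\sum_{i\in B}W_i(G)\Big)\le c\Big(\Lambda v+M\frac{\log n}{\log\Lambda}\Big).
\]
\end{lem}

\begin{proof}
By monotonicity, it suffices to consider $M\in\sD$. Fix $M$, $l$ and $i_1,\dots,i_r$, and condition on all $\xi_j$ with $j\in\bigcup_h(i_h-q,i_h]$. This determines $G$.

At most $3r$ of the block terms involve these variables, and they contribute at most $3rM$. The other terms keep their unconditional law, with $G$ frozen. Sorted by the parity of the block, they form two families of independent variables with values in $[0,M]$ and total mean at most $v$. By Chernoff's bound, the sum of either family exceeds $x\ge ev$ with probability at most $(ev/x)^{x/M}$.

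For $x=e\Lambda v+pM\log n/\log\Lambda$, this probability is at most $n^{-p}$. There are at most $2k_0n^r|\sD|$ cases, so a union bound with a large constant $p$ completes the proof.
\end{proof}

In each estimate below, the lemma is applied $O(n\log^2n)$ times to bound a variable that never exceeds $n$. The exceptional events thus contribute $O(1)$ to its expectation. Since the lemma holds for all $M$ at once, $M$ may be random.

\subsubsection*{Proof of \eqref{block}}

Let $R\ge2$ be a power of two, let $R\le m\le n$, and put $q=m/R$. For each $i$, take a fractional $\eps$-cutting for the law of $Y_i^q$, with functions $b_{i,C}$ and $d_i$.

By the triangle inequality and Lemma \ref{lem_comp}, $N_m$ is at most $8k_0$ times the maximum of $\sum_{i\in B}\chi_G(Y_i^q,Y_i^{m'})$ over $m'\ge m$, $B\in\sB_m$ and $G\in\hat\sC_q$. A block of $\sB_q$ contributes at most $N_q$ to this sum. By \eqref{basic}, the sum is therefore at most
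\[
\sum_{B'\in\sB_q,\ B'\subset B}\Big(N_q\wedge\sum_{i\in B'}b_{i,G}(Y_i^q)\Big)+\sum_{i=1}^nd_i(Y_i^q,Y_i^{m'}).
\]
Apply Lemma \ref{lem_conc} to the first term, for each $B$, with block length $q$, $\Lambda=2$, $v=m\eps$ and $M=1\vee N_q$. By (P2), the second term has mean at most $cn\eps^{-s}q^{-\beta}$. There are $O(\log n)$ values of $m'$. Hence
\[
\E N_m\le c\log n\,\big\{m\eps+n\eps^{-s}q^{-\beta}+1+\E N_q\big\}.
\]
Choose $\eps=\phi(m)/m$, so that $n\eps^{-s}m^{-\beta}=\phi(m)$. With a constant $c_1$ that does not depend on $R$, we get
\[
\E N_m\le c_1\log n\,\big\{R^\beta\phi(m)+\E N_{m/R}\big\}.
\]
Now let $R\ge2$ be the least power of two with $R^\sigma\ge2c_1\log n$, and put $Q=\max_{m\le n}\E N_m/\phi(m)$. Since $N_m<R$ for $m<R$, we obtain $Q\le\max\{R,\ c_1R^\beta\log n+Q/2\}$. This proves \eqref{block}.

\subsubsection*{Proof of \eqref{top}}

Write $q=q_n$. Let $J$ be the least integer with $2^J\ge n^{\varrho+\gamma}$, and put $\tau=n^{-\gamma(s+\beta+1)}$. Below, $j$ ranges over $[J]$ and $m$ over the powers of two in $[q,n]$. There are $O(\log^2n)$ pairs $(j,m)$.

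\emph{Step 1: two families of cuttings.} For each $i,j$, take a fractional $2^{-j}$-cutting for the law of $Y_i^q$, with functions $b_{ij,C}$ and $d_{ij}$. Put
\[
u_{ij}(C):=\Ii\{b_{ij,C}(Y_i^q)>\tfrac12\},\qquad u_{i0}(C):=1,\qquad w_{ijm}:=1\wedge d_{ij}(Y_i^m,Y_i^{2m}).
\]
Then
\begin{equation}
\E u_{ij}(C)\le2^{1-j},\qquad\E w_{ijm}\le c\,2^{js}\lambda_qm^{-\beta}.\label{means}
\end{equation}
Next, take a fractional $\tau$-cutting for the law of $Y_i^q$ under the probability measure $w_{ijm}\,d\IP/\E w_{ijm}$, with functions $b'_{ijm,C}$ and $d'_{ijm}$. If $\E w_{ijm}=0$, take $\mu=0$. Put
\[
W_{ijm}(C):=w_{ijm}\,b'_{ijm,C}(Y_i^q),\qquad e_{ijm}:=d'_{ijm}(Y_i^q,Y_i^{2n}).
\]
By construction, $\E W_{ijm}(C)\le\tau\E w_{ijm}$. Using $s\varrho=\beta-\varrho$ and \eqref{gamma}, we find
\begin{equation}
\sum_i\E W_{ijm}(C)\le c\tau n2^{Js}q^{-\beta}\le cn^{1-\varrho-\gamma},\qquad\sum_i\E e_{ijm}\le cn\tau^{-s}q^{-\beta}\le c.\label{means2}
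\end{equation}

\emph{Step 2: a pointwise bound.} We claim that
\begin{equation}
\chi_C(Y_i^q,Y_i^{2n})\le u_{iJ}(C)+2\sum_{j,m}\big\{u_{i,j-1}(C)W_{ijm}(C)+e_{ijm}\big\}.\label{point}
\end{equation}
Suppose that the left side is $1$ and that $u_{iJ}(C)=0$. There is a $j$ with $u_{i,j-1}(C)=1$ and $u_{ij}(C)=0$. By \eqref{basic}, $d_{ij}(Y_i^q,Y_i^{2n})\ge\frac12$. The triangle inequality gives $\sum_mw_{ijm}\ge\frac12$. Applied to the second cutting, \eqref{basic} gives $1\le b'_{ijm,C}(Y_i^q)+e_{ijm}$, so $w_{ijm}\le W_{ijm}(C)+e_{ijm}$. This proves \eqref{point}.

\emph{Step 3: summation.} By Lemma \ref{lem_comp}, it suffices to consider sets $G\in\hat\sC_q$. Put $M=1\vee N_q$. Each block of $\sB_q$ contributes at most $M$ to the sum in \eqref{top}, and $x\mapsto M\wedge x$ is subadditive. So \eqref{point} yields
\begin{equation}
\sum_i\chi_G(Y_i^q,Y_i^{2n})\le\sum_{B'\in\sB_q}\Big(M\wedge\sum_{i\in B'}u_{iJ}(G)\Big)+2\sum_{j,m}\sum_{B\in\sB_{2m}}T_{jmB}(G)+2\sum_{i,j,m}e_{ijm},\label{sum}
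\end{equation}
where
\[
T_{jmB}(G):=\sum_{B'\in\sB_q,\ B'\subset B}\Big(M\wedge\sum_{i\in B'}u_{i,j-1}(G)W_{ijm}(G)\Big).
\]
Apply Lemma \ref{lem_conc} to the variables $u$, with block length $q$ and $\Lambda=2$. By \eqref{means}, the first term in \eqref{sum} is at most $c(n^{1-\varrho-\gamma}+M\log n)$. Since $W_{ijm}\le1$, we also get $T_{jmB}(G)\le c(m2^{-j}+M\log n)$ for all $j,m,B$.

In addition, $T_{jmB}(G)\le\sum_{i\in B}W_{ijm}(G)\le\sum_{i\le n}w_{ijm}$. Combining these bounds,
\[
T_{jmB}(G)\le M_{jm}\wedge\sum_{i\in B}W_{ijm}(G),\qquad M_{jm}:=c\Big(M\log n+\min\Big\{m2^{-j},\sum_{i=1}^nw_{ijm}\Big\}\Big).
\]
Now apply Lemma \ref{lem_conc} to $W_{ijm}$, with block length $2m$ and $\Lambda=2\vee n^{\gamma/2}$. Here $\log n/\log\Lambda\le2/\gamma$, so no logarithm is lost. By \eqref{means2},
\[
\sum_{B\in\sB_{2m}}T_{jmB}(G)\le c\big(n^{1-\varrho-\gamma/2}+M_{jm}\big).
\]

\emph{Step 4: expectations.} The resulting bounds do not depend on $G$. By \eqref{block}, $\E M\le c(\log n)^cn^{1-\varrho-\gamma\sigma}$. By \eqref{means} and summation of geometric series,
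\[
\sum_{j,m}\E\min\Big\{m2^{-j},\sum_iw_{ijm}\Big\}\le\sum_{j,m}\min\big\{m2^{-j},\,cn2^{js}\lambda_qm^{-\beta}\big\}\le c\lambda_q^{\frac1{1+s}}\sum_m\phi(m)\le c\lambda_q^{\frac1{1+s}}n^{1-\varrho}.
\]
All other contributions to \eqref{sum} have total mean $O(n^{1-\varrho-\eta})$ for some $\eta>0$. This proves \eqref{top}, and with it Proposition \ref{prop}.

\subsubsection*{End of the proof}

We return to the original process. For a power of two $m<q_n$, put
\[
D_i(t,C):=\Ii_{\{i\le nt\}}\big(\Ii_C(Y_i^{2m})-\Ii_C(Y_i^m)\big),\qquad H:=\sup_C\sum_i|D_i(1,C)|,
\]
and let $V=nm^{1-\beta}$ and $\ell=\log(2m)$. Note that $\E D_i=0$.

Let $f_i$ stand for either $D_i$ or $|D_i|$, and put $F_B=\sum_{i\in B}f_i$ for $B\in\sB_{2m}$. The processes $F_B$ belonging to blocks of equal parity are independent. The vectors $(F_B(t,C))_B$ have Euclidean norm at most $\sqrt{2N_mH}\le\sqrt{2mn}$. By the Cauchy--Schwarz inequality and (V1), their Euclidean covering numbers at radius $u$ are at most $(c\sqrt{mn}/u)^c$. Symmetrization and Dudley's entropy bound \cite[Lemma 2.3.6 and Corollary 2.2.8]{vw} give
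\begin{equation}
\E\sup_{t,C}\Big|\sum_i(f_i-\E f_i)\Big|\le c\,\E\int_0^{\sqrt{2N_mH}}\sqrt{\log\frac{c\sqrt{mn}}u}\,du\le c\sqrt\ell\,\big(\sqrt V+\sqrt{\E N_m\,\E H}\big).\label{dud}
\end{equation}
In the last step we split the integral at $u=\sqrt V$.

Take first $f_i=|D_i|$. By (P2) and \eqref{dud}, $\E H\le c(V/m+\sqrt{\ell V}+\ell\,\E N_m)$. Insert this into \eqref{dud} with $f_i=D_i$ and use $N_m\le m$. With \eqref{block}, we obtain
\[
\E\sup_{t,C}\Big|\sum_iD_i\Big|\le c\big(\sqrt{\ell V}+\ell\,\E N_m\big)\le c\sqrt n\,m^{1-a}\sqrt{\log(2m)}+c(\log n)^c\phi(m).
\]
Sum over the powers of two from the given $m$ up to $q_n/2$. The second terms add up to at most $c(\log n)^cn^{1-\varrho-\gamma\sigma}$. The remaining difference, between $Y^{q_n}$ and $Y^{2n}=X$, is bounded by \eqref{top}. Since $q_n\ge\sqrt n$, division by $\sqrt n$ gives the first assertion of the theorem.

For the second assertion take $m=1$. The $X_i^{[1]}$ are independent, so $\E\sup_{t,C}|\G_n^{[1]}|\le c$ by symmetrization, (V1) and Dudley's bound. \qed

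\subsection{Proof of Theorem \ref{thm_low}}
\label{sec_lowproof}

A \emph{move} consists of a probability measure $P$ on a finite set $A\subset S$ and a random pair $(Z,T)$ with finitely many values, where $Z\in\sC$ and $T:A\to A$. It has \emph{bias} $t$ if $|P(T^{-1}Z)-P(Z)|\ge t$ always. Its \emph{cost} is
\[
\sup_{G\in\sC}\E\int\chi_G(x,Tx)\,dP(x).
\]

\begin{lem}\label{lem_dual}
If $\kappa(\eps)>M>0$, there is a move with some bias $t\in[\eps/4,1]$ and cost at most $32t^2/(M\eps)$.
\end{lem}

\begin{proof}
Take $(A,P)$ that has no fractional $\eps$-cutting of mass $M$. Consider the zero-sum game in which one player chooses $(C,T)$, the other chooses $G$, and the first receives
\[
\int\{\chi_C(x,Tx)-M\chi_G(x,Tx)\}\,dP(x).
\]
Only traces on $A$ matter, so the game is finite. The best reply to the mixed strategy $\mu/M$ earns $\max_C\int b_{\mu,C}\,dP>\eps$. By the minimax theorem, there is a move whose cost $\theta$ satisfies
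\[
b:=\E\int\chi_Z(x,Tx)\,dP(x)>\eps+M\theta .
\]
Modify $T$ so that it displaces only the points that enter $Z$, or only those that leave $Z$, whichever have the larger mass. This does not increase the cost, and $\Xi:=|P(T^{-1}Z)-P(Z)|$ now satisfies $\E\Xi\ge b/2$.

There is $t\ge b/4$ with $\IP(\Xi\ge t)\ge b^2/(32t^2)$, because otherwise $\E\Xi\le b/4+b/8$. Condition $(Z,T)$ on $\{\Xi\ge t\}$. The resulting move has bias $t$ and cost at most $(b/M)\cdot32t^2/b^2\le32t^2/(M\eps)$.
\end{proof}

\begin{lem}\label{lem_super}
For $j\ge1$, let $(P_j,Z_j,T_j)$ be a move with bias $t_j$ and cost $\theta_j\le t_j/2$. Let $m_j\ge2$ be integers with $\sum_jm_j\theta_j<\infty$ and $2^{-j}t_j\sqrt{m_j}\to\infty$. There is a stationary process such that
\[
\delta_\sC(k)^2\le\sum_{j:\,2m_j>k}\frac{4\theta_j}{m_j}\quad(k\ge1),\qquad\liminf_{j\to\infty}\IP\big(\|\IP_{m_j}-P\|_\sC\ge2^{-j}t_j/4\big)\ge\frac18 .
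\]
\end{lem}

\begin{proof}
Let $\zeta_i$ have the following independent components. There is a label $L_i$ with $\IP(L_i=j)=2^{-j}$. For each $j$ there are a point $U_{ij}\sim P_j$, a Bernoulli variable $R_{ij}$ with mean $1/m_j$, and a copy of $(Z_j,T_j)$. The Bernoulli variables and the copies with a given $j$ form \emph{layer} $j$. We say that layer $j$ \emph{renews} at time $i$ if $R_{ij}=1$.

Let $T_{ij}$ be the map drawn at the last renewal of layer $j$ in $(i-2m_j,i]$, or the identity if there is no such renewal. Define
\[
X_i:=T_{iL_i}(U_{iL_i}).
\]

Replacing $\zeta_{i-k}$, $k\ge1$, can change $T_{ij}$ only if $k<2m_j$ and one of the two versions of $R_{i-k,j}$ equals $1$. This has probability at most $2/m_j$. Given all Bernoulli variables, each version of $T_{ij}$ is the identity or a copy of $T_j$, and is independent of $U_{ij}$. A fixed set thus separates the two images of $U_{ij}$ with conditional probability at most $2\theta_j$. This gives the bound on $\delta_\sC$.

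The marginal law is $P=\sum_l2^{-l}\bar P_l$, where $\bar P_l$ is the law of $T_{0l}(U_{0l})$ and $\|\bar P_l-P_l\|_\sC\le\theta_l$. With probability at least $(1-e^{-1})/4\ge\frac18$, layer $j$ renews in $(-m_j,0]$ but not in $[1,m_j]$. On this event, a single pair $(Z,T)$ is in force at all times $1,\dots,m_j$. Conditionally on layer $j$, the mean of $\IP_{m_j}(Z)-P(Z)$ then has absolute value
\[
2^{-j}\big|P_j(T^{-1}Z)-\bar P_j(Z)\big|\ge2^{-j}t_j/2 .
\]

Given all layers, the $X_i$ are independent. For $l\ne j$ and fixed $Z$, the variables $P_l(T_{il}^{-1}Z)$ have variance at most $\theta_l$. They are independent at lags of at least $2m_l$, and different layers are independent. The variance of $\IP_{m_j}(Z)$ given layer $j$ is therefore at most $(1+4\sum_lm_l\theta_l)/m_j$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
(i) We can choose $\eps$ and $M<\kappa(\eps)$ with $M\eps^s$ arbitrarily large. Since $s>1$ and $t\ge\eps/4$, the move of Lemma \ref{lem_dual} has cost at most $ct^{1+s}/(M\eps^s)$. As $\beta/\varrho=1+s$, we may thus choose moves such that
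\[
m_j:=\big\lceil(4^j/t_j)^{1/\varrho}\big\rceil\qquad\text{satisfies}\qquad\theta_j\le2^{-j}m_j^{-\beta}.
\]
Lemma \ref{lem_super} applies. It gives $k^{2a}\delta_\sC(k)^2\le c\sum_{j:\,2m_j>k}2^{-j}\to0$. Since $2^{-j}t_jm_j^\varrho\ge2^j$, the rate $n^{-\varrho}$ fails along $n=m_j$.

(ii) Suppose that $\kappa(\frac14)=\infty$. Choose $m_j\ge16^j$ with $r_{m_j}\le4^{-j}$. Lemma \ref{lem_dual} provides moves with $t_j\ge\frac1{16}$ and
\[
\theta_j\le2^{-j-5}\min\{m_j^{-1},\Delta(1)^2,\dots,\Delta(2m_j)^2\}.
\]
Lemma \ref{lem_super} then yields the required process.

If $\sC$ is not a VC class, an i.i.d.\ sequence suffices, by the classical shattering argument. Choose $n_j\ge16^j$ with $r_{n_j}\le8^{-j}$. Let $P=\sum_j2^{-j}P_j$, where $P_j$ is uniform on a shattered set of size $n_j^3$. Draw two independent samples $(X_i)$ and $(X_i')$ of size $n_j$, and let $I$ be the set of indices at which both points come from the component $P_j$.

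With probability tending to one, $|I|\ge4^{-j}n_j/2$ and these $2|I|$ points are distinct. Choose $C$, as a function of these points, that contains $X_i$ and not $X_i'$ for all $i\in I$. Given $I$ and these points, $\sum_{i\notin I}(\Ii_C(X_i)-\Ii_C(X_i'))$ is symmetric. So the two empirical measures differ on $C$ by at least $4^{-j}/2$ with probability at least $\frac12-o(1)$. Hence $\|\IP_n-P\|_\sC$ is not $O_p(r_n)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_half}}
\label{sec_halfproof}

\emph{Upper bound.} We use the partition theorem of Matou\v{s}ek \cite{mat92}. For $2\le r\le N/2$, any $N$ points in $\R^d$ can be divided into $O(r)$ groups of size $O(N/r)$, each enclosed in a relatively open simplex, such that every hyperplane meets, without containing, only $O(r^{1-1/d})$ of the simplices.

Given $(A,P)$, choose a large multiset in $A$ whose empirical measure dominates $P/2$. Perturb it into distinct points, apply the theorem, and intersect the closed simplices with a fixed large cube. Let the perturbation tend to zero along a subsequence on which the groups are constant and the polytopes converge. Each limit polytope contains its group and is an intersection of $O(1)$ closed half-spaces. Let $\sG$ consist of all these $O(r)$ half-spaces.

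The trace of any half-space on $A$ is cut out by a hyperplane that avoids $A$. If it splits the cell of a point, then the polytope of that point has points strictly on both sides of the hyperplane. This happens for $O(r^{1-1/d})$ polytopes. The split cells thus have mass $O(r^{-1/d})$, and $K(\eps)=O(\eps^{-d})$.

\medskip
\emph{Lower bound.} It suffices to take $d=5$. We start from the standard extremal configuration for the Szemer\'edi--Trotter theorem, due to Elekes (cf.\ \cite[Section 4.2]{matbook}). It consists of the grid $V=[N]\times[2N^2]$ and the $N^3$ lines with slope in $[N]$ and intercept in $[N^2]$. Each line contains $N$ grid points. Each grid point lies on at most one line of each slope.

Let $w_\ell$ be a unit normal of the line $\ell$. Choose $\eta>0$ so small that, for every unit vector $w$, the inequality $(1+\eta)\langle w,w_\ell\rangle^2\ge1$ holds for at most one of the $N$ slopes, and for none if $w=\pm(1,0)$.

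Identify $\R^5$ with the linear functionals $\varphi$ on the six-dimensional space of polynomials $p$ on $\R^2$ of degree at most two that satisfy $\varphi(1)=1$. Half-spaces then have the form $\{\varphi:\varphi(p)\le0\}$. Choose vectors $e_z\in\R^2$, $z\in V$, whose coordinates are algebraically independent over $\mathbb Q$. Put $\tau_z=\tau^{j(z)}$, with distinct positive integers $j(z)$ and a small $\tau>0$. For $z\in V$ and $\ell\ni z$, define points of $\R^5$ by
\begin{align*}
\psi_z(p)&:=p(z)+\langle e_z,\nabla p(z)\rangle,\\
x_z(p)&:=\psi_z(p)+\tau_z\,\mathrm{tr}\,\nabla^2p,\\
y_{z\ell}(p)&:=x_z(p)-\tau_z(1+\eta)\,w_\ell^\top\nabla^2p\;w_\ell .
\end{align*}
For $p=\mathrm{dist}(\cdot,\ell)^2$ and $z\in\ell$, we have $x_z(p)=2\tau_z$ and $y_{z\ell}(p)=-2\eta\tau_z$. The corresponding half-space $C_\ell$ thus separates all $N$ pairs $(x_z,y_{z\ell})$ with $z\in\ell$.

\emph{We claim that, for small $\tau$, no half-space separates more than $13N$ of the $N^4$ pairs.} Otherwise there are normalized polynomials $p_\tau\to p\ne0$, along a sequence $\tau\to0$, which separate the pairs indexed by one fixed set of size greater than $13N$. Let $V'$ be the set of grid points involved, so that $|V'|>13$. For $z\in V'$, separation forces $\psi_z(p_\tau)=O(\tau_z)$, and hence $\psi_z(p)=0$.

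If $z\in V'$ and $\nabla p(z)\ne0$, the last equation expresses one coordinate of $e_z$ rationally through the other and the six coefficients of $p$. If there are $k$ such points, comparing transcendence degrees gives $2k\le k+6$. So $p$ and $\nabla p$ both vanish at all but at most six points of $V'$. A nonzero polynomial of degree at most two with two singular zeros has the form $p=\alpha\,\mathrm{dist}(\cdot,\ell_0)^2$, where $\alpha\ne0$ and the line $\ell_0$ contains all its zeros. Let $w$ be a unit normal of $\ell_0$.

Call $z\in V'$ \emph{pivotal} if $\psi_z$ is not in the span of the $\psi_{z'}$ with $z'\in V'$ and $j(z')>j(z)$. There are at most six pivotal points. For every other $z\in V'$, we have $\psi_z(p_\tau)=O(\tau\tau_z)$, and therefore
\[
\frac{x_z(p_\tau)}{\tau_z}\to2\alpha,\qquad\frac{y_{z\ell}(p_\tau)}{\tau_z}\to2\alpha\big\{1-(1+\eta)\langle w,w_\ell\rangle^2\big\}.
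\]
Separation thus requires $(1+\eta)\langle w,w_\ell\rangle^2\ge1$. By the choice of $\eta$, each nonpivotal point occurs in only one pair, and $\ell_0$ is not vertical. Hence $|V'|\le N+6$, and there are at most $6N+(N+6)\le13N$ pairs. This contradiction proves the claim.

Let $A$ consist of all points $x_z$ and $y_{z\ell}$, and let $P$ be uniform on the $2N^3$ points $x_z$. Let $\mu$ be a fractional $\eps$-cutting with $\eps=1/(4N^2)$. Summing \eqref{basic} for $C_\ell$ over $z\in\ell$ gives
\[
N\le2N^3\eps+\sum_{z\in\ell}d_\mu(x_z,y_{z\ell}).
\]
Sum over the $N^3$ lines and use the claim to obtain $N^4/2\le13N|\mu|$. Therefore $\kappa(1/(4N^2))\ge N^3/26$ for all $N$, and the assertion follows because $\kappa$ is nonincreasing. \qed

\end{document}
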